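\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Em}{\mathrm{Em}}
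\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\wid}{\mathrm{w}}

\begin{document}

\title{On the ergodic measures of homeomorphisms of Suslinian continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Suslinian continua, rational curves, ergodic measures, topological groups}
\subjclass[2020]{Primary: 37B45; Secondary: 37A05, 54F50}

\begin{abstract}
A continuum is Suslinian if it does not contain uncountably many pairwise disjoint nondegenerate subcontinua. Seidler and Kato raised the question of whether homeomorphisms of rational, or more generally Suslinian, continua have zero entropy, and it was recently answered positively. This leaves the problem of deciding which zero entropy systems occur.

We solve this problem. Every ergodic measure for a homeomorphism of a Suslinian continuum is isomorphic to a finite cycle, an odometer, or a rotation of the product of a circle with a finite cyclic group, and each of these occurs on a rational continuum.

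We also show that only countably many ergodic measures of a given homeomorphism are of the third kind, and we extend both restrictions to actions of countable amenable groups.

Following the approach of Le, Pavlov, and Schlortt to pattern Sturmian sequences, we study the topology of a compact group attached to the system. Here the group is at first only a measurable model. The main step is to show that each of its subcontinua nevertheless lifts to a subcontinuum of the phase space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A basic theme in dynamics is that the topology of a space limits the behavior of its homeomorphisms. The oldest instance comes from Poincar\'e's theory of the circle: an ergodic measure for a circle homeomorphism is carried by a periodic orbit or is isomorphic to an irrational rotation. Dimension one is not by itself responsible for this. Every ergodic system has a model on the Cantor set, and therefore on the cone over the Cantor set, which is a one-dimensional continuum.

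That cone contains uncountably many disjoint arcs, and the classical hierarchy of curves measures how far a continuum is from doing so. A continuum is \emph{regular} if it has a base of open sets with finite boundaries, and \emph{rational} if it has a base of open sets with countable boundaries. It is \emph{Suslinian} if every family of pairwise disjoint nondegenerate subcontinua is countable. Each class is contained in the next. For instance, dendrites and the Sierpi\'nski gasket are regular, while a spiral together with its limit circle is rational but not regular.

In 1990, Seidler \cite{Seidler} proved that homeomorphisms of regular continua have zero entropy, and conjectured the same for rational continua. Kato \cite{Kato} asked whether it holds for Suslinian continua. The regular case is now well understood. Glasner and Megrelishvili \cite{GM} observed that Seidler's argument makes every group action on a regular continuum null. Infinite minimal sets on such continua are described in terms of odometers and irrational rotations; see Shi, Wang, and Yu \cite{SWY} for these results, their sources, and extensions to countable groups. The questions of Seidler and Kato were settled only very recently, in \cite{Ind}, where it is shown that a homeomorphism of a nondegenerate Suslinian continuum has zero entropy and is not topologically weakly mixing.

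Entropy is a single invariant, and the systems on which it vanishes form an enormous class. The full problem behind these results is the following.

\begin{question}\label{q:main}
Which ergodic systems arise from homeomorphisms of rational continua, or of Suslinian continua?
\end{question}

We have not seen the question written in this form; a related one, about the spectra of zero entropy maps of curves, is \cite[Question 1.1]{LOZ}. Our first result is a complete answer.

\begin{Maintheorem}\label{A}
For an invertible ergodic system on a standard probability space, the following are equivalent.
\begin{enumerate}
\item It is isomorphic to $(X,\mu,T)$, where $T$ is a homeomorphism of a Suslinian continuum $X$ and $\mu$ is an invariant Borel probability measure.
\item The same holds with $X$ rational.
\item It is isomorphic to a rotation, with Haar measure, of a finite cyclic group, of an odometer, or of $\T\times\Z/k\Z$ for some $k\in\N$.
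\end{enumerate}
\end{Maintheorem}

Thus Poincar\'e's list survives with only two additions: odometers, and several circles permuted cyclically. Even an ergodic rotation of $\T^2$ or of a solenoid is impossible, as is the product of an irrational rotation with an odometer. We make no assumption on the support of $\mu$ or on the continuity of eigenfunctions. By the variational principle, Theorem \ref{A} contains the entropy theorem of \cite{Ind}, which we do not use. It does not contain the statement there about topological weak mixing.

The circles in Theorem \ref{A} are also limited in number.

\begin{Maintheorem}\label{B}
A homeomorphism of a Suslinian continuum has at most countably many ergodic measures possessing an eigenvalue which is not a root of unity.
\end{Maintheorem}

Both restrictions are special cases of a result on group actions.

\begin{Maintheorem}\label{C}
Let a countable amenable group act by homeomorphisms on a Suslinian continuum. Then every ergodic measure is isomorphic to either
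\begin{enumerate}
\item an inverse limit of transitive actions on finite sets, or
\item an action by isometries on a finite disjoint union of circles, with normalized length.
\end{enumerate}
All but countably many ergodic measures are of the first kind.
\end{Maintheorem}

Our plan comes from the work of Le, Pavlov, and Schlortt \cite{LPS} on the maximal pattern complexity of Kamae and Zamboni \cite{KZ}. They pass from a sequence with few patterns along every window to the maximal equicontinuous factor of its subshift. They then turn the hypothesis into a topological property of that compact group, namely that a coding partition has finite boundary. The structure theory of compact groups leaves only odometers and products of a circle with a finite cyclic group \cite[Section 4]{LPS}. We follow the same three steps and reach the same groups.

The middle step needs a new argument. In our setting the maximal equicontinuous factor may be trivial, so the group must be obtained from the measure. A measurable isomorphism carries no topological information, and there need not be a partition with finite, or even countable, boundary. The next theorem supplies the missing information; see Section \ref{s:defs} for the terminology.

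\begin{Maintheorem}\label{D}
Let $\mu$ be an ergodic measure for an action of a countable amenable group on a Suslinian continuum $X$. Then $\mu$ has a group model $Y$. Moreover, there are a compact set $X_0\subseteq X$ of $\mu$-generic points and a continuous map $\pi:X_0\to Y$ such that every subcontinuum of $Y$ is the image of a subcontinuum of $X_0$.
\end{Maintheorem}

In the proof, the role of a boundary point is played by a relatively open family of continua any two of which meet. Such a family can be reached by thin continua only from one small ball of $Y$. On the other hand, after passing to a minimal supply of continua, everything that is not thin must meet it often. Comparing these two facts turns an asymptotic estimate into a uniform one (Proposition \ref{p:uniform}), which survives the passage to Hausdorff limits.

\section{Definitions and preliminaries}\label{s:defs}

\subsection{Basics on continua and hyperspaces}

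A \emph{continuum} is a nonempty compact connected metric space. We use the word Suslinian for disconnected compact metric spaces as well, with the same definition. Our theorems are trivial for a single point, so throughout, $X$ is a nondegenerate Suslinian continuum whose metric $d$ is bounded by $1$.

We write $|K|$ for the diameter of $K$, and $\cC$ for the space of subcontinua of $X$ with the Hausdorff metric. This space is compact, the diameter is continuous on it, and the conditions $x\in K$, $K\subseteq L$, and $K\cap L\neq\varnothing$ are closed.

\begin{definition}
A subset of $\cC$ is \emph{linked} if any two of its members intersect.
\end{definition}

The closure of a linked family is linked. The next lemma is the standard perfect set argument for open graphs (compare \cite{Feng}), applied to the relation of disjointness.

\begin{lemma}\label{l:linked}
\leavevmode
\begin{enumerate}
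\item If $\cF\subseteq\cC$ is closed and has a nondegenerate member, then some nonempty relatively open subset of $\cF$ is linked.
\item There are closed linked families $\cL_1,\cL_2,\ldots$ whose union contains every nondegenerate subcontinuum of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails, and let $\cV_\varnothing$ be the set of nondegenerate members of $\cF$. We define nonempty relatively open sets $\cV_w\subseteq \cF$ for all finite binary words $w$. Given $\cV_w$, choose two disjoint members of it. They have relative neighborhoods $\cV_{w0}$ and $\cV_{w1}$, with closures inside $\cV_w$, such that every member of the first is disjoint from every member of the second. By compactness, each infinite binary word gives a continuum lying in all the sets indexed by its prefixes. These continua are nondegenerate and pairwise disjoint, which is a contradiction.

For (2), let $\mathcal U$ be the union of all open subsets of $\cC$ which can be covered by countably many closed linked families. By the Lindel\"of property, $\mathcal U$ can itself be so covered. If $\cC\setminus\mathcal U$ had a nondegenerate member, (1) would give an open set $\cV$ for which $\cV\setminus\mathcal U$ is nonempty and linked. But then $\cV\subseteq\mathcal U$ by the definition of $\mathcal U$, a contradiction.
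\end{proof}

\begin{definition}
An \emph{order arc} is a closed connected set $\cK\subseteq\cC$ which is totally ordered by inclusion and contains a singleton. Its smallest member is $\{x\}$ for a point $x=p(\cK)$, called its \emph{base}, and its largest member $L$ is its \emph{top}. We say that $\cK$ runs from $x$ to $L$.
\end{definition}

The order arcs form a closed subset $\cO$ of the hyperspace of $\cC$, so $\cO$ is compact. The base and the top are continuous functions on $\cO$. It is classical that whenever $x\in L\in\cC$, there is an order arc from $x$ to $L$ \cite[Chapter I]{Nadler}.

If the top of $\cK$ has diameter at least $\varepsilon>0$, we let $\cK(\varepsilon)$ be the smallest member of $\cK$ of diameter at least $\varepsilon$. Since $\cK$ is connected, $|\cK(\varepsilon)|=\varepsilon$. The map $\cK\mapsto\cK(\varepsilon)$ is Borel, because $\{K\in\cK:|K|\geq\varepsilon\}$ is upper semicontinuous in $\cK$ and the minimum of a closed totally ordered family depends continuously on the family.

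\subsection{Basics on invariant measures}

From now on, $\Gamma$ is a countable amenable group acting on $X$ by homeomorphisms. It then acts on $\cC$ and $\cO$. A \emph{window} is a nonempty finite subset of $\Gamma$.

We fix a tempered sequence of windows $(F_n)$ which is both left and right F\o lner. By \cite{Lindenstrauss}, every F\o lner sequence has a tempered subsequence, and along a tempered sequence the pointwise ergodic theorem holds for every probability preserving action. For $\Gamma=\Z$, one may take $F_n=\{0,\ldots,n-1\}$.

For a point $z$ of a compact metric $\Gamma$-space, let $\Em_n(z)$ be the average of the point masses at $sz$, $s\in F_n$. If $n_k\to\infty$, then every limit point of a sequence $\Em_{n_k}(z_k)$ is invariant. The point $z$ is \emph{$\nu$-generic} if $\Em_n(z)\to\nu$. By the right F\o lner property, the set of such points is invariant.

We use two standard facts about an equivariant continuous surjection between compact metric $\Gamma$-spaces. Every invariant measure on the target has an invariant lift. If the measure is ergodic, then almost every ergodic component of a lift is again a lift.

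\begin{definition}
For $x,x'\in X$ and $K\in\cC$, put
\[
d_n(x,x')=\frac1{|F_n|}\sum_{s\in F_n}d(sx,sx'),\qquad |K|_n=\frac1{|F_n|}\sum_{s\in F_n}|sK|,\qquad \|K\|=\limsup_{n\to\infty}|K|_n .
\]
\end{definition}

Again by the right F\o lner property, $\|sK\|=\|K\|$ for all $s\in\Gamma$.

\begin{definition}
A \emph{group model} of an ergodic measure $\mu$ is a space $Y=G/H$ as follows. The group $G$ is compact and metrizable, $H$ is a closed subgroup, and $\Gamma$ acts on $Y$ through a homomorphism $\Gamma\to G$ with dense image. With its $G$-invariant probability measure, this action is isomorphic to $(X,\mu)$.
\end{definition}

\begin{theorem}[Halmos--von Neumann; Mackey \cite{Mackey}]\label{t:mackey}
If $\mu$ is ergodic and every function in $L^2(\mu)$ has precompact orbit, then $\mu$ has a group model. If $\Gamma=\Z$, one can take $G$ abelian and $H$ trivial.
\end{theorem}

\subsection{Three classes of examples}

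All the systems listed in Theorem \ref{A} have simple models.

\begin{lemma}\label{l:examples}
Every ergodic rotation of a finite cyclic group, of an odometer, or of $\T\times\Z/k\Z$ is the restriction of a homeomorphism of a rational continuum to a closed invariant set.
\end{lemma}

\begin{proof}
In the first two cases, the system is addition of $1$ on $\varprojlim\Z/q_i\Z$, where $q_0=1$ and $q_i$ divides $q_{i+1}$. Form the tree with vertex set $\bigsqcup_i\Z/q_i\Z$, joining each residue modulo $q_{i+1}$ to its reduction modulo $q_i$ by an edge of length $2^{-i}$. Its completion is a dendrite. Addition of $1$ extends to an isometry of this dendrite, and acts on the set of ends as the given rotation.

In the third case, we may assume that the rotation is by $(\alpha,1)$. Choose an increasing homeomorphism $r:\R\to(0,1)$, and let
\[
\Sigma=\{0\}\cup\{r(t)e^{2\pi it}:t\in\R\}\cup\{z\in\mathbb C:|z|=1\}.
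\]
Rays from $0$, and circles about $0$ of radius other than $1$, meet $\Sigma$ in countable sets, so $\Sigma$ is a rational continuum. The map $t\mapsto t+\alpha$ on the spiral extends to a homeomorphism $S$ of $\Sigma$ which fixes $0$ and rotates the unit circle. Now glue $k$ copies of $\Sigma$ at $0$, and let $T(z,j)=(Sz,j+1)$.
\end{proof}

By gluing at $0$ a sequence of such examples with diameters tending to zero, one realizes any countable family of irrational rotations at once. So the word ``countably'' in Theorem \ref{B} cannot be improved.

\section{Pattern counting and the group model}

\subsection{Connection between order arcs and patterns}

We first show that, up to a small error, the number of patterns seen along a window is bounded independently of the window. It will be important later that points with the same pattern are joined by continua which are small along most of the window.

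\begin{proposition}\label{p:patterns}
Let $\lambda$ be an invariant probability measure on $\cO$ for which almost every top is nondegenerate, and let $0<\delta<1$. There is $Q\in\N$ with the following property. For every window $\tau$, there are disjoint Borel sets $E_1,\ldots,E_Q\subseteq\cO$ of total measure at least $1-\delta$, and a member $K(\cK)\in\cK$ for each $\cK$ in their union, such that
\begin{enumerate}
\item $\frac1{|\tau|}\sum_{s\in\tau}|sK(\cK)|\leq\delta$, and
\item for each $q$, the family $\{K(\cK):\cK\in E_q\}$ is linked.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=\delta^2/3$, fix an integer $r\geq1/\eta$, and take $\cL_1,\cL_2,\ldots$ from Lemma \ref{l:linked}. Choose $\varepsilon\in(0,\eta)$, and then $M\in\N$, so that the set
\[
\mathcal G=\{\cK:\cK(\varepsilon)\text{ is defined and belongs to }\cL_1\cup\cdots\cup\cL_M\}
\]
has measure greater than $1-\eta$. We show that $Q=rM$ works.

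Call $s\in\Gamma$ \emph{good} for $\cK$ if $s\cK\in\mathcal G$. In that case let $K_s$ be the member of $\cK$ with $sK_s=(s\cK)(\varepsilon)$. For $\mathbf s=(s_1,\ldots,s_r)\in\tau^r$, let $K_{\mathbf s}$ be the smallest of the continua $K_{s_i}$ with $s_i$ good. For $s\in\tau$, put $c(\cK,\mathbf s,s)=|sK_{\mathbf s}|$. If no $s_i$ is good, put $c(\cK,\mathbf s,s)=1$ instead.

Choose $\cK$ according to $\lambda$, and independently choose $s_0,s_1,\ldots,s_r$ independently and uniformly from $\tau$. Say that an index $i\in\{0,\ldots,r\}$ \emph{leads} if $s_i$ is good and $K_{s_i}\subsetneq K_{s_j}$ for every other index $j$ with $s_j$ good. At most one index leads, so by symmetry $0$ leads with probability at most $1/(r+1)<\eta$. By invariance of $\lambda$, the probability that $s_0$ is not good is also less than $\eta$. Outside these two events, $K_{\mathbf s}$ is defined and contained in $K_{s_0}$, so $c(\cK,\mathbf s,s_0)\leq\varepsilon$. The expectation of $c(\cK,\mathbf s,s_0)$ is therefore at most $3\eta=\delta^2$.

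Fix $\mathbf s$ for which the conditional expectation is at most $\delta^2$. By Markov's inequality, the set
\[
E=\Big\{\cK:\frac1{|\tau|}\sum_{s\in\tau}c(\cK,\mathbf s,s)\leq\delta\Big\}
\]
has measure at least $1-\delta$. On $E$ the continuum $K(\cK)=K_{\mathbf s}$ is defined and satisfies (1). Partition $E$ according to the lexicographically first pair $(i,j)$, with $i\leq r$ and $j\leq M$, such that $s_iK(\cK)\in\cL_j$. Each family $s_i^{-1}\cL_j$ is linked, which gives (2).
\end{proof}

Bounds of this kind are known to force discrete spectrum (see \cite{Ferenczi} for $\Gamma=\Z$). We include the short argument.

\begin{corollary}\label{c:model}
Every ergodic measure $\mu$ on $X$ has a group model.
\end{corollary}

\begin{proof}
The order arcs with top $X$ form a compact invariant set which $p$ maps onto $X$. So $\mu$ lifts to an invariant measure $\lambda$ on this set. By Theorem \ref{t:mackey} and density, it suffices to show that each $1$-Lipschitz function $f:X\to[0,1]$ has precompact orbit in $L^2(\mu)$, or equivalently in $L^1(\mu)$.

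If this fails, there are $\delta\in(0,1)$ and an infinite set $J\subseteq\Gamma$ such that $\|f\circ s-f\circ s'\|_1>13\delta$ for all distinct $s,s'\in J$. Take $Q$ from Proposition \ref{p:patterns}, and apply that proposition to a window $\tau\subseteq J$ with $|\tau|>2\lceil1/\delta\rceil^Q$. Discard the empty sets $E_q$. Choose $\cK_q\in E_q$, let $x_q=p(\cK_q)$, and put $u_s=\sum_qf(sx_q)1_{E_q}$.

For $\cK\in E_q$, the continua $K(\cK)$ and $K(\cK_q)$ meet, so
\[
|f(sp(\cK))-f(sx_q)|\leq|sK(\cK)|+|sK(\cK_q)|.
\]
Hence the average over $s\in\tau$ of $\|f\circ s\circ p-u_s\|_{L^1(\lambda)}$ is at most $3\delta$, and this norm is at most $6\delta$ for at least half of the $s\in\tau$. By the pigeonhole principle, two of these, $s$ and $s'$, satisfy $|f(sx_q)-f(s'x_q)|\leq\delta$ for every $q$. Then $\|f\circ s-f\circ s'\|_1\leq13\delta$, a contradiction.
\end{proof}

\subsection{Distances in the group model}

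Until the end of Section \ref{s:lift}, we fix an ergodic measure $\mu$ and a group model $Y=G/H$. Let $e$ be the identity of $G$ and $m$ its Haar measure, which is the only $\Gamma$-invariant probability measure on $G$. Represent the isomorphism by a Borel map $\psi:Y\to X$, injective and equivariant on an invariant set of full measure, and let $\varphi(g)=\psi(gH)$. Define
\[
\rho(g,g')=\int_Gd\big(\varphi(ag),\varphi(ag')\big)\,dm(a).
\]
This is a left-invariant pseudometric on $G$. It is continuous, by continuity of translation in $L^1$, and it vanishes exactly when $gH=g'H$. It therefore induces a metric on $Y$ compatible with the topology, which we also call $\rho$.

Let $\tilde\mu$ be the law of $(a,\varphi(a))$ when $a$ has law $m$. This is an ergodic measure on $G\times X$.

\begin{definition}
A point $g\in G$ is \emph{generic} if $\varphi(sg)=s\varphi(g)$ for all $s\in\Gamma$ and $\Em_n(g,\varphi(g))\to\tilde\mu$. A set of generic points is \emph{uniform} if this convergence is uniform on it.
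\end{definition}

The generic points form an invariant set of full measure. By Egorov's theorem, there are uniform Borel sets of measure arbitrarily close to $1$.

\begin{lemma}\label{l:generic}
Let $A$ be uniform and $h\in G$. Suppose that $g_k,g_kh\in A$ and $n_k\to\infty$. Then $\Em_{n_k}(g_k,\varphi(g_k),\varphi(g_kh))$ converges to the law of $(a,\varphi(a),\varphi(ah))$, where $a$ has law $m$. In particular, for any two generic points $g$ and $g'$,
\[
\lim_{n\to\infty}d_n(\varphi(g),\varphi(g'))=\rho(g,g').
\]
\end{lemma}

\begin{proof}
Any limit point is the law of a triple $(a,x,x')$ in which both $(a,x)$ and $(ah,x')$ have law $\tilde\mu$. Thus $x=\varphi(a)$ and $x'=\varphi(ah)$ almost surely. For the last claim, take $A=\{g,g'\}$ and $h=g^{-1}g'$.
\end{proof}

\section{Chains of continua between generic points}

\subsection{Full families}

We will need to shrink the supply of available continua while retaining enough order arcs to apply Proposition \ref{p:patterns}.

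\begin{definition}
A family $\cF\subseteq\cC$ has the \emph{arc property} if, whenever $x\in L\in\cF$, some order arc from $x$ to $L$ is contained in $\cF$. A closed invariant family with the arc property is called \emph{full}.
\end{definition}

\begin{definition}
A \emph{chain in $\cF$ from $x$} is a sequence $L_1,\ldots,L_r\in\cF$ with $x\in L_1$ and $L_i\cap L_{i+1}\neq\varnothing$ for $i<r$. It is a chain \emph{to $x'$} if $x'\in L_r$.

For full $\cF$, let $\Ch(\cF)$ be the compact $\Gamma$-space of tuples $(x,L_1,\ldots,L_8)$ in which $L_1,\ldots,L_8$ is a chain in $\cF$ from $x$. The \emph{width} $\wid(\cF)$ is the maximum of
\[
\int\big(|L_1|+\cdots+|L_8|\big)\,d\nu
\]
over the invariant probability measures $\nu$ on $\Ch(\cF)$ whose first marginal is $\mu$. If there are none, the width is $0$.
\end{definition}

The family $\cC$ is full and has positive width, as one sees by taking every $L_i$ equal to $X$. We will often use that, for a chain from $x$,
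\begin{equation}\label{e:chain}
d_n(x,z)\leq|L_1|_n+\cdots+|L_r|_n\qquad\text{for all }z\in L_1\cup\cdots\cup L_r .
\end{equation}

\begin{lemma}\label{l:full}
\leavevmode
\begin{enumerate}
\item The arc property passes to closures, and to downward directed intersections of closed families.
\item If $\cF$ is full and $\wid(\cF)\geq\eta>0$, then $\cF$ contains a family which is minimal among the full families of width at least $\eta$.
\item If $\cF$ is full and $\wid(\cF)>0$, then there is an invariant probability measure $\lambda$ on $\cO$ with $p_*\lambda=\mu$, such that almost every order arc is contained in $\cF$ and has nondegenerate top.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L_k\to L$ and $x\in L$, choose $x_k\in L_k$ with $x_k\to x$. Any limit point of order arcs from $x_k$ to $L_k$ runs from $x$ to $L$. This proves the claim about closures. For a closed family, the order arcs from $x$ to $L$ contained in it form a compact set, which proves the claim about intersections.

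For (2), consider a totally ordered collection of full families of width at least $\eta$. Its intersection is full by (1). The sets of measures witnessing width at least $\eta$ are nonempty, compact, and nested, so the intersection also has width at least $\eta$. Now apply Zorn's lemma.

For (3), take a measure witnessing positive width. Since $\mu$ is ergodic, we may replace it by an ergodic component which still witnesses positive width. Then each $L_i$ is either almost surely a singleton or almost surely nondegenerate. Let $i$ be the first index of the second kind. Almost surely all earlier continua equal $\{x\}$, so $x\in L_i$. By the arc property, the compact space of order arcs contained in $\cF$ maps onto $\{(x,L):x\in L\in\cF\}$. Take for $\lambda$ an invariant lift of the law of $(x,L_i)$.
\end{proof}

\subsection{Joining nearby points of the group model}

\begin{definition}
A \emph{$\delta$-link in $\cF$} from $x$ to $x'$ is a chain $L_1,\ldots,L_4$ in $\cF$ from $x$ to $x'$ with $\|L_1\|+\cdots+\|L_4\|\leq\delta$.
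\end{definition}

\begin{proposition}\label{p:links}
Let $\cF$ be full with positive width, and let $0<\delta<1$. There is $r>0$ such that, for each $h\in G$ with $\rho(e,h)\leq r$ and for almost every $a\in G$, there is a $\delta$-link in $\cF$ from $\varphi(a)$ to $\varphi(ah)$.
\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma \ref{l:full}(3), and let $Q$ be given by Proposition \ref{p:patterns} for $\delta/4$. For the window $F_n$, one of the resulting sets has measure at least $1/(2Q)$. Remove from it the order arcs not contained in $\cF$, and call what remains $E^n$. The set $p(E^n)$ is analytic, hence measurable, and has $\mu$-measure at least $1/(2Q)$.

Fix a uniform Borel set $A$ with $m(A)>1-1/(4Q)$, and choose compact sets
\[
A_n\subseteq A\cap\varphi^{-1}(p(E^n))\qquad\text{with}\qquad m(A_n)\geq\frac1{5Q}.
\]
Let $B$ be the set of points lying in $A_n^{-1}A_n$ for infinitely many $n$. Then $B$ is Borel and symmetric, and $m(B)\geq1/(5Q)$.

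Fix $h\in B$. For infinitely many $n$ there is $g_n$ with $g_n,g_nh\in A_n$. By the choice of $E^n$, there are intersecting continua $K_n,K_n'\in\cF$ with
\[
\varphi(g_n)\in K_n,\qquad\varphi(g_nh)\in K_n',\qquad|K_n|_n+|K_n'|_n\leq\delta/2 .
\]
Let $\nu$ be a limit point of $\Em_n(g_n,\varphi(g_n),\varphi(g_nh),K_n,K_n')$ along these $n$. It is an invariant measure on tuples $(a,x,x',K,K')$, and $\int(|K|+|K'|)\,d\nu\leq\delta/2$. By Lemma \ref{l:generic} and closedness of the conditions involved, almost surely
\[
x=\varphi(a)\in K,\qquad x'=\varphi(ah)\in K',\qquad K\cap K'\neq\varnothing,\qquad K,K'\in\cF .
\]
Some ergodic component of $\nu$ retains these properties and the bound on the integral. Its marginal on $G$ is invariant, and so equals $m$. The pointwise ergodic theorem now shows that, for $m$-almost every $a$, there is a chain $K,K'$ in $\cF$ from $\varphi(a)$ to $\varphi(ah)$ with $\|K\|+\|K'\|\leq\delta/2$.

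Concatenating two such chains gives the conclusion for every $h\in BB$. Since $\varphi$ is constant on cosets of $H$, it holds for every $h\in BBH$. By the Steinhaus--Weil theorem, $BB=B^{-1}B$ is a neighborhood of $e$. As the map $G\to Y$ is open, $BBH$ contains $\{h:\rho(e,h)\leq r\}$ for some $r>0$.
\end{proof}

\subsection{From asymptotic to uniform estimates}

The quantity $\|K\|$ behaves badly under Hausdorff limits. A continuum with $\|K\|$ small may have $|K|_n$ large for a long initial range of $n$, and so limits of links could a priori go anywhere. We now exclude this, after passing to a smaller full family. The first step finds a linked family which no large chain can avoid.

\begin{lemma}\label{l:necessary}
Let $\eta>0$, and let $\cF$ be minimal among the full families of width at least $\eta$. There are a linked family $\cW\subseteq\cF$ and $\kappa>0$ with the following property. For each $\mu$-generic $x$ there is $n_0$ such that, if $n\geq n_0$ and $L_1,\ldots,L_8$ is a chain in $\cF$ from $x$ with $\sum_i|L_i|_n\geq\eta$, then
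\[
\big|\{s\in F_n:\text{some }sL_i\text{ contains a member of }\cW\}\big|\geq\kappa|F_n| .
\]
\end{lemma}

\begin{proof}
Since $\cF$ has positive width, it has a nondegenerate member. Lemma \ref{l:linked} gives a nonempty, relatively open, linked set $\cW\subseteq\cF$. For each window $P$, let
\[
\cH_P=\{L\in\cF:\text{for no }t\in P\text{ does }tL\text{ contain a member of }\cW\},
\]
and put $\cH=\bigcap_P\overline{\cH_P}$.

A member of $\cF$ contained in a member of $\cH_P$ belongs to $\cH_P$, so $\cH_P$ has the arc property. By Lemma \ref{l:full}(1), so does $\cH$. Since $s\cH_P=\cH_{Ps^{-1}}$, the family $\cH$ is invariant, and therefore full. It is contained in the closed set $\cF\setminus\cW$. By minimality,
\begin{equation}\label{e:small}
\wid(\cH)<\eta .
\end{equation}

Suppose that the conclusion fails for this $\cW$ and every $\kappa=1/k$. Then there are $\mu$-generic points $x_k$, integers $n_k\geq k$, and chains $L^k_1,\ldots,L^k_8$ in $\cF$ from $x_k$ such that:
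\begin{itemize}
\item $\Em_{n_k}(x_k)\to\mu$;
\item $\sum_i|L^k_i|_{n_k}\geq\eta$;
\item the proportion of $s\in F_{n_k}$ for which some $sL^k_i$ contains a member of $\cW$ is less than $1/k$.
\end{itemize}
The first item can be arranged because failure for $x_k$ occurs at arbitrarily large $n$.

Let $\nu$ be a limit point of $\Em_{n_k}(x_k,L^k_1,\ldots,L^k_8)$. It is invariant, its first marginal is $\mu$, and $\int\sum_i|L_i|\,d\nu\geq\eta$. For a fixed window $P$, the proportion of $s\in F_{n_k}$ for which some $sL^k_i$ is not in $\cH_P$ is at most
\[
\sum_{t\in P}\Big(\frac1k+\frac{|tF_{n_k}\setminus F_{n_k}|}{|F_{n_k}|}\Big),
\]
which tends to $0$. So $\nu$-almost surely every $L_i$ lies in $\overline{\cH_P}$. There are only countably many windows, so $\nu$ is carried by $\Ch(\cH)$. This contradicts \eqref{e:small}.
\end{proof}

In the second step, we observe that thin chains can reach a linked family only from a small part of the group. The point of the statement is that $n(g)$ does not depend on the chain.

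\begin{proposition}\label{p:uniform}
Suppose that $Y$ is infinite. Let $\cF$ be full with positive width, and let $\eta>0$. There are a full family $\cF'\subseteq\cF$ of positive width and a number $\delta>0$ with the following property. For each generic $g\in G$ there is $n(g)$ such that every chain $L_1,\ldots,L_8$ in $\cF'$ from $\varphi(g)$ satisfies
\[
\sum_i\|L_i\|\leq2\delta\quad\Longrightarrow\quad\sum_i|L_i|_n<\eta\ \text{ for all }n\geq n(g).
\]
\end{proposition}

\begin{proof}
Decreasing $\eta$ only strengthens the conclusion, so assume that $\eta\leq\wid(\cF)$. By Lemma \ref{l:full}(2), there is $\cF'\subseteq\cF$ minimal among the full families of width at least $\eta$. Take $\cW$ and $\kappa$ from Lemma \ref{l:necessary} for $\cF'$.

Since $Y$ is infinite, $m(H)=0$. The closed $\rho$-balls about $e$ decrease to $H$, and balls of the same radius are left translates of one another. We may therefore choose $\delta>0$ so that every closed $\rho$-ball in $G$ of radius $4\delta$ has measure less than $\kappa$.

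Call a chain $L_1,\ldots,L_8$ in $\cF'$ \emph{thin} if $\sum_i\|L_i\|\leq2\delta$. Let $Z$ be the set of generic $g$ for which some continuum of some thin chain from $\varphi(g)$ contains a member of $\cW$. If $g,g'\in Z$, then the unions of the corresponding chains have a common point, because $\cW$ is linked. By \eqref{e:chain} and Lemma \ref{l:generic},
\[
\rho(g,g')=\lim_{n\to\infty}d_n(\varphi(g),\varphi(g'))\leq4\delta .
\]
Hence $Z$ is contained in a closed ball $D$ with $m(D)<\kappa$.

Now let $g$ be generic. Then $\varphi(g)$ is $\mu$-generic and $\Em_n(g)\to m$. Choose $n(g)$ at least as large as the number $n_0$ which Lemma \ref{l:necessary} gives for $\varphi(g)$, and so large that
\begin{equation}\label{e:rare}
|\{s\in F_n:sg\in D\}|<\kappa|F_n|\qquad\text{for all }n\geq n(g).
\end{equation}
Let $L_1,\ldots,L_8$ be a thin chain from $\varphi(g)$. For each $s\in\Gamma$, the point $sg$ is generic and $sL_1,\ldots,sL_8$ is a thin chain from $\varphi(sg)$. So if some $sL_i$ contains a member of $\cW$, then $sg\in Z\subseteq D$. Comparing \eqref{e:rare} with Lemma \ref{l:necessary}, we conclude that $\sum_i|L_i|_n<\eta$ for all $n\geq n(g)$.
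\end{proof}

\section{Lifting continua and proof of Theorem \ref{D}}\label{s:lift}

To lift a subcontinuum of $Y$, we follow it by finer and finer sequences of generic points and join consecutive points by links. Each fine link can be attached to a point of a fixed coarse net by one further link. Proposition \ref{p:uniform} then controls all the fine links at once. This is the reason for using chains of length eight.

\begin{proof}[Proof of Theorem \ref{D}]
The group model exists by Corollary \ref{c:model}. If $Y$ is finite, then $\mu$ is carried by a finite orbit, which we take for $X_0$. Assume from now on that $Y$ is infinite.

\smallskip
\emph{Step 1: choice of scales.} Let $\cF_0=\cC$. For $k\geq1$, apply Proposition \ref{p:uniform} to $\cF_{k-1}$ and $\eta=2^{-k}$. This gives a full family $\cF_k\subseteq\cF_{k-1}$ of positive width, a number $\delta_k>0$, and thresholds $n_k(g)$. The conclusion persists when $\delta_k$ is decreased, so we may assume that $1>\delta_1\geq\delta_2\geq\cdots$. Let $r_k$ be given by Proposition \ref{p:links} for $\cF_k$ and $\delta_k$. We may assume that $r_k\to0$.

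Let $S_0$ be a countable dense subset of $G$. For almost every $a\in G$, the dense set $S=aS_0$ consists of generic points and has the following property:
\begin{equation}\label{e:S}
\text{if }g,g'\in S\text{ and }\rho(g,g')\leq r_k,\text{ there is a }\delta_k\text{-link in }\cF_k\text{ from }\varphi(g)\text{ to }\varphi(g').
\end{equation}
Indeed, for each $k$ and each pair $u,v\in S_0$ with $\rho(u,v)\leq r_k$, Proposition \ref{p:links} with $h=u^{-1}v$ excludes only a null set of $a$. Fix such a set $S$. For each $k$, choose a finite set $S_k\subseteq S$ which is $r_k$-dense for $\rho$, and put $N_k=\max_{g\in S_k}n_k(g)$.

\smallskip
\emph{Step 2: the map $\pi$.} Let $\cR_k$ be the set of $(y,z)\in Y\times X$ for which some $g\in S_k$ satisfies
\[
\rho(y,gH)\leq r_k\qquad\text{and}\qquad d_n(z,\varphi(g))\leq2^{-k}\ \text{ for all }n\geq N_k .
\]
Since $S_k$ is finite, $\cR_k$ is closed. Let $\cR=\bigcap_k\cR_k$, and let $X_0$ be its projection to $X$, which is compact.

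If $(y,z)$ and $(y',z')$ lie in $\cR$, then Lemma \ref{l:generic} gives
\[
\limsup_{n\to\infty}|d_n(z,z')-\rho(y,y')|\leq2^{1-k}+2r_k\qquad\text{for every }k.
\]
Thus $d_n(z,z')\to\rho(y,y')$, and in particular $z=z'$ implies $y=y'$. So $\cR=\{(\pi(z),z):z\in X_0\}$ for a map $\pi:X_0\to Y$, which is continuous because its graph is compact.

Let $z\in X_0$, and let $f$ be a $1$-Lipschitz function on $X$. For each $k$ and all large $n$, the average of $f$ along $F_nz$ is within $2^{-k}$ of the corresponding average for a fixed $\mu$-generic point. Hence $z$ is $\mu$-generic.

\smallskip
\emph{Step 3: the lift.} Let $\gamma$ be a subcontinuum of $Y$, and fix $\ell\in\N$. Since $\gamma$ is connected and $S$ is dense, there are $g_0,\ldots,g_q\in S$ such that
\begin{itemize}
\item $\rho(g_i,g_{i+1})\leq r_\ell$ for all $i<q$, and
\item $\{g_iH:i<q\}$ is within Hausdorff distance $r_\ell$ of $\gamma$.
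\end{itemize}
By \eqref{e:S}, there is a $\delta_\ell$-link in $\cF_\ell$ from $\varphi(g_i)$ to $\varphi(g_{i+1})$. Let $\Lambda_i$ be the union of its four continua, and put
\[
P_\ell=\bigcup_{i<q}\{g_iH\}\times\Lambda_i\subseteq Y\times X .
\]
This set is compact. Its projection to $X$ is a continuum, since $\varphi(g_{i+1})\in\Lambda_i\cap\Lambda_{i+1}$.

We claim that $P_\ell\subseteq\cR_k$ whenever $k\leq\ell$. Given $i<q$, choose $g\in S_k$ with $\rho(g,g_i)\leq r_k$. By \eqref{e:S}, there is a $\delta_k$-link in $\cF_k$ from $\varphi(g)$ to $\varphi(g_i)$. Follow it by the link which defines $\Lambda_i$. As $\cF_\ell\subseteq\cF_k$, the result is a chain $L_1,\ldots,L_8$ in $\cF_k$ from $\varphi(g)$, and
\[
\sum_j\|L_j\|\leq\delta_k+\delta_\ell\leq2\delta_k .
\]
By the choice of $\cF_k$ and $\delta_k$, together with \eqref{e:chain}, we have $d_n(z,\varphi(g))<2^{-k}$ for all $z\in\Lambda_i$ and $n\geq N_k$. This proves the claim.

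Finally, let $P$ be a limit point of $(P_\ell)$ in the Hausdorff metric. Each $\cR_k$ is closed, so the claim gives $P\subseteq\cR$. The projection of $P$ to $Y$ is $\gamma$. Its projection $\Lambda$ to $X$ is a limit of continua, and so is a continuum. Therefore $\Lambda\subseteq X_0$ and $\pi(\Lambda)=\gamma$.
\end{proof}

Disjoint nondegenerate subcontinua of $Y$ lift to disjoint nondegenerate subcontinua of $X$, so the following is immediate.

\begin{corollary}\label{c:suslinian}
Every group model of an ergodic measure on $X$ is Suslinian.
\end{corollary}

\section{Possible group models and proofs of Theorems \ref{A}, \ref{B}, and \ref{C}}

It remains to identify the Suslinian homogeneous spaces of compact groups. The next proposition is our counterpart of the analysis in \cite[Section 4.2]{LPS} of the groups which can be separated by a finite set. We use the following consequence of the Peter--Weyl theorem: in a compact group $G$, the continuous one-parameter subgroups generate a dense subgroup of the identity component $G_0$ \cite[Chapter 9]{HM}.

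\begin{proposition}\label{p:groups}
Let $G$ be a compact metrizable group and $H$ a closed subgroup. If $Y=G/H$ is Suslinian, then either $G_0$ acts trivially on $Y$, or $Y$ is a finite disjoint union of circles.
\end{proposition}

\begin{proof}
Suppose that $G_0$ acts nontrivially. Then so does some one-parameter subgroup $\theta:\R\to G$. The points of $Y$ not fixed by the flow $\theta$ form a nonempty open set $U$. The stabilizer in $\R$ of a point of $U$ is discrete, so each orbit in $U$ is a countable union of arcs. Distinct orbits are disjoint and $Y$ is Suslinian, so $U$ contains only countably many orbits.

By the Baire category theorem, one of these arcs has nonempty interior in $Y$. Thus some open subset of $Y$ is homeomorphic to $\R$. Since $G$ acts transitively, $Y$ is a compact one-dimensional manifold without boundary, that is, a finite disjoint union of circles.
\end{proof}

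\begin{proof}[Proof of Theorem \ref{C}]
Let $\mu$ be ergodic, and take its group model $Y=G/H$ from Theorem \ref{D}. By Corollary \ref{c:suslinian}, Proposition \ref{p:groups} applies.

If $G_0$ acts trivially, then $Y$ is a homogeneous space of the profinite group $G/G_0$. It is therefore an inverse limit of finite transitive $G$-sets. These are transitive for $\Gamma$ as well, since $\Gamma$ has dense image in $G$. This is case (1).

Otherwise $Y$ is a finite union of circles. Its $G$-invariant probability measure has full support and no atoms. Declare the length of an arc to be its measure, and place distinct circles at distance $1$. Then $G$ acts by isometries, and we are in case (2).

If $\mu$ is not of the first kind, then $Y$ contains an arc. By Theorem \ref{D}, some nondegenerate subcontinuum of $X$ consists of $\mu$-generic points. The sequence $(F_n)$ is the same for all measures, so no point is generic for two of them. These continua are thus pairwise disjoint as $\mu$ varies, and there can be only countably many.
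\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{l:examples} shows that (3) implies (2). To see that (2) implies (1), fix a countable base of open sets with countable boundaries. Every nondegenerate subcontinuum meets the union of these boundaries, which is countable, so rational continua are Suslinian.

Assume (1). By Corollary \ref{c:model} and Theorem \ref{t:mackey}, we may take the group model to be a compact monothetic group $G$. It is Suslinian by Corollary \ref{c:suslinian}. If $G_0$ is trivial, then $G$ is an inverse limit of finite cyclic groups, so it is finite cyclic or an odometer. Otherwise Proposition \ref{p:groups} shows that $G_0$ is a circle of finite index in $G$. Since $G_0$ is open and divisible, $G\cong\T\times G/G_0$, and $G/G_0$ is cyclic because $G$ is monothetic. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
All eigenvalues of an inverse limit of finite cycles are roots of unity, so this follows from the last assertion of Theorem \ref{C}.
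\end{proof}

Amenability entered the argument whenever we lifted a measure to a space of continua or formed a limit of empirical measures. Without it, a group may preserve a measure on $X$ while preserving no measure on the order arcs with top $X$, and our proof does not apply. We close with the resulting question.

\begin{question}
Does Theorem \ref{C} hold for every countable group?
\end{question}

\end{document}
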